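\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Up}{{\sf Up}}
\newcommand{\Sub}{{\sf Sub}}
\newcommand{\Lab}{\operatorname{Lab}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Op}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathfrak X}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\let\ge\geqslant
\let\le\leqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\title{The McKinsey--Tarski Theorem for nuclei}
\author{Claude}
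\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a finite axiomatization of the equations that hold between the nuclei, or equivalently the sublocales, of an arbitrary frame, in the language of meet, join, Heyting implication, and closure. We prove that this theory is PSPACE-complete, and that it is already the theory of the real line, or of any nonempty Polish space without isolated points. This is the pointfree counterpart of the McKinsey--Tarski Theorem. The proof combines a selective filtration with the construction, in ZFC, of a Bernstein-type partition in which points are replaced by Cantor sets. We also show that, unlike the classical theorem, the result fails for the rationals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theorem of McKinsey and Tarski \cite{MT44} determines the equational laws obeyed by the subsets of a topological space under the Boolean operations and closure. They are the consequences of Kuratowski's axioms, they form a decidable set, and a law that holds in the real line holds in every space. In this paper we prove the corresponding theorem of pointfree topology.

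There a space is replaced by a frame $L$, and its subsets by the sublocales of $L$. Sublocales are the sets of fixpoints of \emph{nuclei}, the inflationary and idempotent maps $j:L\to L$ that preserve finite meets. The nuclei form a Heyting algebra $N(L)$, the \emph{assembly} of $L$, on which closure of sublocales becomes an interior operator $\Box$. Our main result (Theorem~\ref{thm:main}) is that the following are equivalent for an equation in $\wedge,\vee,\to,0,1,\Box$:
\begin{itemize}
\item[(1)] it holds in $N(L)$ for every frame $L$;
\item[(2)] it holds in the assembly of the frame of open subsets of $\mathbb R$;
\item[(3)] it follows from the axioms of Heyting algebras with an interior operator, together with
\[
\Box a\vee\neg\Box a=1\quad\mbox{and}\quad \Box(a\vee b)\wedge\Box(\Box a\leftrightarrow\Box b)\le\Box a.
\]
\end{itemize}
In (2) the real line may be replaced by any nonempty Polish space without isolated points. The theorem can be read in several ways:
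\begin{itemize}
\item It gives a complete calculus for intersections, unions, differences, and closures of sublocales. Whether an identity between these operations holds in all locales can be decided in polynomial space.
\item The same calculus is complete for Lawvere--Tierney topologies, and so for subtoposes.
\item The frame $L$ and the action of nuclei on it are definable in $(N(L),\Box)$. We thus obtain decidability, and completeness for the real line, of the extension of Lax Logic in which there are variables for lax modalities, and new modalities are formed by the Heyting operations and from propositions.
\end{itemize}

Our starting point is the work of G.~Bezhanishvili, N.~Bezhanishvili, Carai, Gabelaia, Ghilardi, and Jibladze \cite{BBCGGJ}, who extended Diego's Theorem to implicative semilattices with one nucleus. Their analysis takes place in finite algebras, where a nucleus is a subset of the dual poset. In particular, the assembly of a finite frame is Boolean. Since assemblies are not Boolean in general, finite frames no longer suffice once nuclei are combined with each other. We replace them by finite subalgebras of infinite assemblies. These are described by posets of rooted posets, and their embeddings into assemblies are given by partial maps similar to the K\"ohler morphisms used in \cite{BBCGGJ}.

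The main difficulty is to find these finite algebras in the real line. For this we need disjoint Cantor sets, colored so that every locally closed set not covered by countably many of them and countably many points contains one of each color. Under the Continuum Hypothesis such a family is obtained by a direct recursion. Without it, the sets already chosen might cover the next set to be treated. We avoid this by attaching labels to the Cantor sets, and so obtain the theorem in ZFC.

Let us indicate what was known. The McKinsey--Tarski Theorem holds for all metrizable spaces without isolated points (see \cite{BBLM18}). Lax Logic, the logic of a single nucleus, has the finite model property and is decidable \cite{Gol81,FM97}. The study of the assembly goes back to Isbell \cite{Isb72}; many particular laws for nuclei and sublocales can be found in \cite{Mac81,Wil94,PP12}. We know of no earlier axiomatization or decision procedure for the equational theory of $(N(L),\Box)$. Our language does not include infinite joins, fitting, or the operator taking a sublocale to its least dense sublocale, and we make no claim about these. Techniques that we borrow are credited where they are used.

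Section~\ref{sec:isbell} introduces the variety defined by the axioms in (3). Section~\ref{sec:fmp} shows that it is generated by finite algebras of an explicit form, and determines the complexity of its equational theory. Section~\ref{sec:reductions} reduces the embedding of these algebras into assemblies to a topological problem, and Section~\ref{sec:cantor} builds the families of Cantor sets that solve it. The main result is derived in Section~\ref{sec:main}. Section~\ref{sec:examples} treats the Boolean case and the rationals, whose assembly turns out to satisfy the Kreisel--Putnam axiom.

\section{Assemblies and Isbell algebras}\label{sec:isbell}

A \emph{frame} is a complete Heyting algebra. A \emph{sublocale} of a frame $L$ is a subset closed under arbitrary meets and under the maps $x\mapsto u\to x$ for $u\in L$. We use the following standard facts (see \cite[Sec.~II.2]{Joh82} and \cite[Ch.~III]{PP12}). The nuclei on $L$, ordered pointwise, form a frame $N(L)$. Sending $j$ to its set of fixpoints $L_j$ is a dual order-isomorphism between nuclei and sublocales, and
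\[
L_{j\vee k}=L_j\cap L_k,\qquad L_{j\wedge k}=\{x\wedge y\mid x\in L_j,\ y\in L_k\}.
\]
For $u\in L$, the closed nucleus $c_u(x)=u\vee x$ is complemented in $N(L)$ by the open nucleus $o_u(x)=u\to x$, and $u\mapsto c_u$ is a bounded lattice embedding.

\begin{definition}
For $j\in N(L)$ let $\Box j=c_{j(0)}$.
\end{definition}

The sublocale of $\Box j$ is $\up j(0)$, the closure of $L_j$. Since $c_u\le j$ iff $u\le j(0)$, the nucleus $\Box j$ is the largest closed nucleus below $j$.

\begin{lemma}\label{lem:definable}
For $j\in N(L)$ and $u,v\in L$ we have $c_{j(u)}=\Box(j\vee c_u)$ and $c_{u\to v}=\Box(c_u\to c_v)$.
\end{lemma}

\begin{proof}
The element $(j\vee c_u)(0)$ is the least member of $L_j\cap\up u$, which is $j(u)$. The second equality holds because $c_x\le c_u\to c_v$ iff $x\wedge u\le v$.
\end{proof}

\begin{definition}
An \emph{Isbell algebra} is a Heyting algebra $A$ with a unary operation $\Box$ such that
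\begin{itemize}
\item[(I1)] $\Box1=1$, \ $\Box(a\wedge b)=\Box a\wedge\Box b$, \ $\Box a\le a$, \ $\Box\Box a=\Box a$;
\item[(I2)] $\Box a\vee\neg\Box a=1$;
\item[(I3)] $\Box(a\vee b)\wedge\Box(\Box a\leftrightarrow\Box b)\le\Box a$.
\end{itemize}
\end{definition}

Axiom (I3) implies that $\Box(a\vee b)=\Box a$ whenever $\Box a=\Box b$. For sublocales, this says that the intersection of two sublocales with the same closure is dense in that closure. This is the finite form of Isbell's density theorem \cite{Isb72}, which explains the name.

\begin{proposition}\label{prop:sound}
$(N(L),\Box)$ is an Isbell algebra for every frame $L$.
\end{proposition}

\begin{proof}
Axioms (I1) and (I2) follow from the facts above. For (I3), let $j,k\in N(L)$ and $u=j(0)\leftrightarrow k(0)$. By Lemma~\ref{lem:definable}, $\Box(\Box j\leftrightarrow\Box k)=c_u$. Since $u\wedge j(0)=u\wedge k(0)$, we have $u\to j(0)=u\to k(0)$. This element lies in $L_j\cap L_k=L_{j\vee k}$, so it is above $(j\vee k)(0)$. Thus, $(j\vee k)(0)\wedge u\le j(0)$, which gives $\Box(j\vee k)\wedge c_u\le\Box j$.
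\end{proof}

\section{The finite model property for Isbell algebras}\label{sec:fmp}

In this section we describe finite Isbell algebras that generate the variety. We write $\Up(P)$ for the Heyting algebra of upsets of a poset $P$, and call $P$ \emph{rooted} if it has a least element, its \emph{root}.

\begin{definition}
A \emph{stratified poset} $\XX=(V,(P_v)_{v\in V})$ consists of a nonempty finite poset $V$ and pairwise disjoint finite rooted posets $P_v$, its \emph{strata}. We call $\XX$ \emph{rooted} if $V$ is rooted. Let $P$ be the union of the strata, with points of different strata incomparable, and let $\XX^*=(\Up(P),\Box)$, where
\[
\Box a=\bigcup\{P_v\mid P_w\subseteq a\mbox{ for all }w\ge v\}.
\]
\end{definition}

\begin{lemma}\label{lem:stratified}
$\XX^*$ is an Isbell algebra.
\end{lemma}

\begin{proof}
Axioms (I1) and (I2) are immediate. Suppose that $P_v$ is contained in $\Box(a\cup b)$ and in $\Box(\Box a\leftrightarrow\Box b)$, but not in $\Box a$. Take $w\ge v$ maximal with $P_w\nsubseteq a$. Then $\Box a$ misses $P_w$ and contains $P_{w'}$ for all $w'>w$. The same is true of $\Box b$, which agrees with $\Box a$ on these strata. Therefore, $P_w\nsubseteq b$. So the root of $P_w$ is not in $a\cup b$, a contradiction.
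\end{proof}

To extract a stratified poset from an arbitrary Isbell algebra $A$, we adapt Fine's method of selecting maximal points \cite{Fin85}. Let $A_\Box$ be the set of fixpoints of $\Box$. By (I1), it is a bounded sublattice of $A$.

\begin{definition}
For $d\in A_\Box$, a filter $F$ of $A_\Box$ is \emph{$d$-maximal} if it is maximal among the filters of $A_\Box$ not containing $d$. For such $F$ let
\[
F^+=\{a\in A\mid u\le a\vee v\mbox{ for some }u\in F\mbox{ and }v\in A_\Box\setminus F\}.
\]
\end{definition}

\begin{lemma}\label{lem:filters}
Let $F$ be $d$-maximal.
\begin{enumerate}
\item $a\in F^+$ iff $\Box(a\vee d)\in F$. In particular, if $d=\Box a$, then $a\notin F^+$.
\item $F^+$ is a prime filter of $A$, and $F^+\cap A_\Box=F$.
\end{enumerate}
\end{lemma}

\begin{proof}
By maximality, for each $v\in A_\Box\setminus F$ there is $u_v\in F$ with $u_v\wedge v\le d$.

(1) If $u\le a\vee v$ with $u\in F$ and $v\in A_\Box\setminus F$, then $u\wedge u_v\le a\vee d$, so $u\wedge u_v\le\Box(a\vee d)$. For the converse, take $u=\Box(a\vee d)$ and $v=d$.

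(2) By (1) and distributivity, $F^+$ is a filter containing $F$. If $v\in A_\Box\setminus F$, then $u_v\wedge(v\vee d)\le d$, so $v\vee d\notin F$ and $v\notin F^+$. Thus, $F^+\cap A_\Box=F$, and $F^+$ is proper.

Let $a,b\notin F^+$. The elements $v=\Box(a\vee d)$ and $w=\Box(b\vee d)$ are above $d$ and outside $F$. For $u=u_v\wedge u_w$ we therefore have $u\le v\leftrightarrow w$, and so $u\le\Box(v\leftrightarrow w)$. Applying (I3) to $a\vee d$ and $b\vee d$ yields $\Box(a\vee b\vee d)\wedge u\le v$. Hence $\Box(a\vee b\vee d)\notin F$, that is, $a\vee b\notin F^+$.
\end{proof}

Let $\Sigma\subseteq A$ contain $0$ and $1$. A map from $\Sigma$ to an Isbell algebra is a \emph{partial homomorphism} if it preserves $0$, $1$, and each application of $\wedge,\vee,\to,\Box$ whose arguments and value lie in $\Sigma$.

\begin{theorem}\label{thm:fmp}
Let $A$ be an Isbell algebra, $\Sigma\subseteq A$ a finite set containing $0$ and $1$, and $e\in\Sigma\setminus\{1\}$. There are a rooted stratified poset $\XX$ and a partial homomorphism $h:\Sigma\to\XX^*$ with $h(e)\ne1$.
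\end{theorem}

\begin{proof}
Using Zorn's Lemma, choose a $\Box e$-maximal filter $F_0$, and for each filter $F$ of $A_\Box$ and each $a\in\Sigma$ with $\Box a\notin F$ choose a $\Box a$-maximal filter $F^a\supseteq F$. Let $V$ be the least set containing $F_0$ and closed under $F\mapsto F^a$, ordered by inclusion. Each $F\in V$ is $\Box b$-maximal for some $b\in\Sigma$. So if $F^a\ne F$, then $F^a$ contains strictly more of the elements $\Box b$, $b\in\Sigma$, than $F$ does. Consequently, $V$ is finite, with root $F_0$. By Lemma~\ref{lem:filters}, for $F\in V$ and $a\in\Sigma$ we have
\begin{equation}\tag{$\ast$}
\Box a\in F\quad\mbox{iff}\quad a\in G^+\mbox{ for all }G\in V\mbox{ with }G\supseteq F.
\end{equation}

For $F\in V$, let $h_F:A\to A/F^+$ be the quotient map of Heyting algebras, and let $H_F$ be the sublattice generated by $h_F(\Sigma)$. It is a finite distributive lattice. As $F^+$ is prime, its top is nonzero and join-prime, so we may identify $H_F$ with $\Up(P_F)$ for a finite rooted poset $P_F$. If two elements of $H_F$ have their implication in $A/F^+$ lying in $H_F$, then this is also their implication in $H_F$.

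Let $\XX=(V,(P_F)_{F\in V})$ and $h(a)=\bigcup_F h_F(a)$. Then $h$ preserves the Heyting operations within $\Sigma$, and $h(e)\ne1$ since $e\notin F_0^+$. By (I2) and Lemma~\ref{lem:filters}(2), $h_F(\Box a)$ is $1$ if $\Box a\in F$ and $0$ otherwise. Thus, $(\ast)$ gives $h(\Box a)=\Box h(a)$ whenever $a,\Box a\in\Sigma$.
\end{proof}

\begin{corollary}\label{cor:fmp}
\begin{enumerate}
\item[]
\item A quasi-equation that fails in an Isbell algebra fails in $\XX^*$ for some rooted $\XX$.
\item A universal sentence that fails in a nontrivial Isbell algebra fails in some $\XX^*$, and each nontrivial finite Isbell algebra embeds into some $\XX^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) We may assume that the conclusion has the form $t=1$. Apply Theorem~\ref{thm:fmp} with $\Sigma$ consisting of $0$, $1$, and the values of all subterms under a refuting assignment, and with $e$ the value of $t$.

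(2) It suffices to find an injective partial homomorphism on any given finite $\Sigma$ containing $0$ and $1$. For distinct $a,b\in\Sigma$, add $a\to b$, $b\to a$, and $e=a\leftrightarrow b$ to $\Sigma$. Theorem~\ref{thm:fmp} gives a partial homomorphism separating $a$ from $b$. Take the product of these maps, noting that a finite product of algebras $\XX_i^*$ is the algebra of the disjoint union of the $\XX_i$.
\end{proof}

\begin{theorem}\label{thm:pspace}
The equational theory of Isbell algebras is PSPACE-complete.
\end{theorem}

\begin{proof}
Intuitionistic propositional logic $\sf IPC$ is PSPACE-complete \cite{Sta79}. Stratified posets with one stratum show that a $\Box$-free equation $t=1$ holds in all Isbell algebras iff $t\in\sf IPC$. This gives hardness.

For the upper bound, let $t$ be a term and $\Sub$ the set of subterms of $\Box t$. Call $\Gamma\subseteq\Sub$ a \emph{type} if it is the set of members of $\Sub$ forced at the root of a finite intuitionistic Kripke model in which the terms $\Box s$ are treated as atoms, each true everywhere or nowhere. To test this, replace the outermost subterms $\Box s$ of $\bigwedge\Gamma\to\bigvee(\Sub\setminus\Gamma)$ by $1$ or $0$, according to whether $\Box s\in\Gamma$, and check that the result is not in $\sf IPC$. Let $\Gamma^\Box$ be the set of members of $\Gamma$ of the form $\Box s$. Call a type $\Gamma$ \emph{realizable} if for each $\Box s\in\Sub$:
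\begin{itemize}
\item if $\Box s\in\Gamma$, then $s\in\Gamma$;
\item if $\Box s\notin\Gamma$, then $s\notin\Gamma$, or $s\notin\Delta$ for a realizable type $\Delta$ with $\Delta^\Box\supsetneq\Gamma^\Box$.
\end{itemize}
This recursion has depth at most $|\Sub|$, so it can be evaluated in polynomial space. We claim that $t=1$ fails in an Isbell algebra iff some realizable type omits $t$.

Suppose it fails in $\XX^*$, and let $\Gamma_v$ be the set of members of $\Sub$ whose value contains $P_v$. This is a type. Call $v$ \emph{critical} if, for some $\Box s\in\Sub$, it is maximal with $s\notin\Gamma_v$. In that case $\Gamma_w^\Box\supsetneq\Gamma_v^\Box$ for all $w>v$. Whenever $\Box s\in\Sub\setminus\Gamma_v$, there is a critical $w\ge v$ with $s\notin\Gamma_w$. By downward induction, the types of critical points are realizable, and one of them omits $t$.

Conversely, a realizable type unwinds into a finite tree $V$ of types. Take as strata the Kripke models witnessing these types, with their valuations of the variables. By induction on $s\in\Sub$, the value of $s$ in $\XX^*$ restricts on each stratum to its value in that Kripke model; the two clauses above give the step for $\Box$.
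\end{proof}

\section{Reductions of spaces to finite posets}\label{sec:reductions}

We now turn to embedding the algebras $\XX^*$ into $N(\Op X)$, where $\Op X$ is the frame of open subsets of a space $X$. For $j\in N(\Op X)$, let $\CC_j$ be the family of complements of the fixpoints of $j$. By Section~\ref{sec:isbell}, the families $\CC_j$ are exactly the families of closed sets that are closed under
\begin{itemize}
\item[(C1)] taking the closure of an arbitrary union;
\item[(C2)] the maps $F\mapsto\overline{F\cap U}$ for $U$ open.
\end{itemize}
Moreover, $j\le k$ iff $\CC_k\subseteq\CC_j$,
\[
\CC_{j\vee k}=\CC_j\cap\CC_k,\qquad\CC_{j\wedge k}=\{F\cup G\mid F\in\CC_j,\ G\in\CC_k\},
\]
and $\CC_{\Box j}$ consists of all closed subsets of the largest member of $\CC_j$.

By a \emph{piece} of $X$ we mean a nonempty locally closed subset, and by a \emph{portion} of a set, a nonempty relatively open subset. Thus, each piece is a portion of its closure.

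\begin{definition}
A \emph{reduction} of $X$ to a finite poset $P$ is a map $f$ from a set $D$ of pieces of $X$ onto $P$ such that
\begin{itemize}
\item[(R1)] if $K\in D$ and $K'$ is a portion of $K$, then $K'\in D$ and $f(K')=f(K)$;
\item[(R2)] every piece has a portion in $D$;
\item[(R3)] if $K,K'\in D$ and $K'\subseteq K$, then $f(K)\le f(K')$;
\item[(R4)] if $K\in D$ and $f(K)\le p$, then $f(K')=p$ for some $K'\in D$ with $K'\subseteq K$.
\end{itemize}
\end{definition}

Conditions (R3) and (R4) say that $f$ is a partial p-morphism on the poset of pieces under reverse inclusion (compare \cite[Sec.~3]{BBCGGJ}).

\begin{proposition}\label{prop:heyting}
Let $f$ be a reduction of $X$ to $P$. For $a\in\Up(P)$, the family
\[
\CC(a)=\{F\mbox{ closed}\mid\mbox{no portion of }F\mbox{ belongs to }f^{-1}(a)\}
\]
equals $\CC_{f^*(a)}$ for a nucleus $f^*(a)$, and $f^*:\Up(P)\to N(\Op X)$ is an embedding of Heyting algebras.
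\end{proposition}

\begin{proof}
We use three observations.
\begin{itemize}
\item[(a)] For $K\in D$, we have $\overline K\in\CC(a)$ iff $f(K)\notin a$. This follows from (R1), since $K$ is a portion of $\overline K$ that has a common portion with every other portion of $\overline K$.
\item[(b)] By (R2), every closed set is the closure of the union of its portions in $D$.
\item[(c)] No portion of a member of $\CC(a)$ is contained in a member of $f^{-1}(a)$. Otherwise, by (R2) and (R3), a smaller portion would belong to $f^{-1}(a)$.
\end{itemize}

Let $F$ be the closure of a union of sets $F_i\in\CC(a)$. Each portion of $F$ contains a portion of some $F_i$, so $F\in\CC(a)$ by (c). If $F\in\CC(a)$ and $U$ is open, then each portion of $\overline{F\cap U}$ meets $U$ in a portion of $F$, so $\overline{F\cap U}\in\CC(a)$ by (R1). Thus, (C1) and (C2) hold, and $f^*$ is well defined.

Clearly $\CC(\varnothing)$ contains all closed sets, $\CC(P)=\{\varnothing\}$, and $\CC(a\cup b)=\CC(a)\cap\CC(b)$. So $f^*$ preserves bounds and joins. By (a) and (b), each member of $\CC(a\cap b)$ is the closure of a union of members of $\CC(a)\cup\CC(b)$. Therefore, $f^*(a)\wedge f^*(b)\le f^*(a\cap b)$, and $f^*$ preserves meets. It is injective by (a), because $f$ is onto.

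For implication, it remains to show that $k\wedge f^*(a)\le f^*(b)$ implies $\CC(a\to b)\subseteq\CC_k$. First let $K'\in D$ with $f(K')\in a\setminus b$. By (a), $\overline{K'}\in\CC(b)$, so $\overline{K'}=F_1\cup F_2$ with $F_1\in\CC_k$ and $F_2\in\CC(a)$. The set $F_2\cap K'$ is open in $F_2$, hence empty by (c). Thus, $\overline{K'}=F_1\in\CC_k$. Now let $F\in\CC(a\to b)$. Each portion of $F$ has a portion $K\in D$, and $f(K)\notin a\to b$. By (R4), $K$ contains some $K'\in D$ with $f(K')\in a\setminus b$. So $F$ is the closure of a union of members of $\CC_k$, and $F\in\CC_k$.
\end{proof}

We give each finite preordered set the topology whose open sets are the upsets. A map $g$ is \emph{interior} if it is continuous and open; then $g^{-1}$ commutes with closure.

\begin{proposition}\label{prop:gluing}
Let $\XX=(V,(P_v)_{v\in V})$ be a stratified poset and $g:X\to V$ an interior surjection. Suppose that each fiber $X_v=g^{-1}(v)$ has a reduction $f_v$ to $P_v$ that sends the piece $X_v$ to the root. Then the Isbell algebra $\XX^*$ embeds into $N(\Op X)$.
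\end{proposition}

\begin{proof}
The fibers are locally closed, so their pieces are pieces of $X$. Let $f$ be the union of the $f_v$, with domain $D$. It satisfies (R1), (R3), and (R4). If $K$ is a piece and $v$ is maximal in $g(K)$, then $K\cap X_v=K\cap g^{-1}(\up v)$ is a portion of $K$, and (R2) follows. By Proposition~\ref{prop:heyting}, we only need to show that $f^*$ preserves $\Box$.

For $a\in\XX^*$, let $W=\{v\mid P_v\nsubseteq a\}$ and $E=\overline{g^{-1}(W)}=g^{-1}(\dn W)$. For $v\in W$, the root of $P_v$ is not in $a$, so $\overline{X_v}\in\CC(a)$ by (a). Hence $E\in\CC(a)$. If $F\in\CC(a)$, then all portions of $F$ in $D$ lie in $g^{-1}(W)$, so $F\subseteq E$ by (b). Therefore, $\CC_{\Box f^*(a)}$ is the family of closed subsets of $E$. On the other hand, $\Box a=\bigcup\{P_v\mid v\notin\dn W\}$. So $F\in\CC(\Box a)$ iff all portions of $F$ in $D$ lie in $E$, that is, iff $F\subseteq E$.
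\end{proof}

\section{Families of Cantor sets}\label{sec:cantor}

\begin{convention}
A space is \emph{crowded} if it is nonempty and has no isolated points. A \emph{Cantor set} is a homeomorphic copy of $2^\omega$. We write $\cc=2^{\aleph_0}$, and $\dd$ for the least size of a subset of $\omega^\omega$ that is cofinal in the pointwise order; $\dd$ is uncountable. We use without comment that $G_\delta$ subsets of Polish spaces are Polish, that uncountable Polish spaces contain Cantor sets, and that uncountable subsets of Polish spaces have countable crowded subsets (see \cite{Kec95}).
\end{convention}

Suppose $P$ consists of a root and $n$ maximal points. Color $\mathbb R$ by the maximal points so that every Cantor set has points of all colors (a Bernstein partition). Sending each singleton to its color and each crowded piece to the root is a reduction of $\mathbb R$ to $P$. To iterate this construction, we need a Bernstein partition with Cantor sets in the role of points. This section provides one.

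\begin{definition}
Let $\BB$ be a family of pairwise disjoint Cantor sets in a Polish space; we call its members \emph{blocks}. A set is \emph{large} if it cannot be covered by countably many blocks and countably many points. A \emph{transversal} is a set that meets each block in at most one point.
\end{definition}

A maximal transversal contained in a large set is uncountable. So every large set contains a countable crowded transversal.

We begin by showing how to avoid fewer than $\dd$ closed sets. The next lemma concerns the Miller property studied in \cite{MZ15}. It is proved by a familiar Hurewicz-type argument, and we do not claim it as new.

\begin{lemma}\label{lem:miller}
Let $M$ be a Polish space, $Q\subseteq M$ crowded, and $\mathcal F$ a family of fewer than $\dd$ closed subsets of $M$ disjoint from $Q$. Then $Q$ has a crowded subset whose closure is compact and disjoint from $\bigcup\mathcal F$.
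\end{lemma}

\begin{proof}
Fix a complete metric $\delta$ on $M$. Choose $q_a\in Q$ for the finite sets $a\subseteq\omega$ so that $0<\delta(q_a,q_{a\cup\{n\}})\le2^{-n}$ whenever $n$ exceeds all members of $a$. Then $e(a)=\lim_n q_{a\cap\{0,\dots,n\}}$ defines a continuous map from the Cantor space of all subsets of $\omega$ to $M$, and $e(a)=q_a$ for finite $a$.

For $F\in\mathcal F$, the set $e^{-1}(F)$ is compact and consists of infinite sets. So there is $h_F\in\omega^\omega$ such that the $k$-th element of each $a\in e^{-1}(F)$ is at most $h_F(k)$. As $|\mathcal F|<\dd$, some $h\in\omega^\omega$ is pointwise below none of the $h_F$. Let $\mathcal A$ consist of those $a\subseteq\omega$ whose $k$-th element, whenever it exists, is at least $h(k)$. Then $\mathcal A$ is compact and $e(\mathcal A)$ misses $\bigcup\mathcal F$. The finite members of $\mathcal A$ are dense in $\mathcal A$, and if $a$ is one of them, then so is $a\cup\{n\}$ for all large $n$. Thus, $\{q_a\mid a\in\mathcal A\mbox{ finite}\}$ is crowded and has closure $e(\mathcal A)$.
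\end{proof}

\begin{lemma}\label{lem:avoid}
\begin{enumerate}
\item[]
\item Let $G$ be a $G_\delta$ set and $Q\subseteq G$ a countable crowded transversal. Given fewer than $\dd$ blocks, there is a Cantor set in $G\cap\overline Q$ disjoint from all of them.
\item Let $M$ be Polish, $\pi:M\to2^\omega$ continuous, and $\mathcal F$ a family of fewer than $\dd$ closed subsets of $M$. If $\pi(M\setminus\bigcup\mathcal F)$ is uncountable, then it has size $\cc$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{lem:miller} in $G$ to those given blocks that miss $Q$. We obtain a crowded $Q'\subseteq Q$ with compact closure $K\subseteq G$ disjoint from these blocks. Only countably many given blocks remain. Each contains at most one point of $Q'$, so it meets $K$ in a nowhere dense subset of $K$. Removing them from $K$ leaves an uncountable $G_\delta$ set, by the Baire Category Theorem.

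(2) There is an uncountable subset of $M\setminus\bigcup\mathcal F$ on which $\pi$ is injective, and hence a crowded one. By Lemma~\ref{lem:miller}, we may assume that its closure $K$ is compact and misses $\bigcup\mathcal F$. The fibers of $\pi|_K$ are nowhere dense in $K$. So the compact set $\pi(K)$ is uncountable, and therefore has size $\cc$.
\end{proof}

Our recursion has length $\cc$, which may exceed $\dd$. We will label the blocks so that at each step only fewer than $\dd$ of them have to be avoided explicitly. This strategy comes from the constructions of completely separable almost disjoint families in \cite{She11,MRS14}. Separating perfect sets by their splitting levels is a device from the study of Sacks forcing (see, e.g., \cite{Sim93}).

For distinct $x,y\in2^\omega$ let $\Delta(x,y)$ be the least $n$ with $x(n)\ne y(n)$, and for $C\subseteq2^\omega$ let $\Delta(C)=\{\Delta(x,y)\mid x,y\in C,\ x\ne y\}$. Then $\Delta(\overline C)=\Delta(C)$, and $\Delta(C)$ is infinite if $C$ is. Fix an enumeration $(s_n)_{n\in\omega}$, without repetitions, of the finite binary sequences. An \emph{interval partition} is a partition $I=(I_n)_{n\in\omega}$ of $\omega$ into consecutive nonempty finite intervals.

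\begin{definition}
For an interval partition $I$ and $z\in2^\omega$, let
\[
I[z]=\bigcup\{I_n\mid s_n\mbox{ is an initial segment of }z\}.
\]
A Cantor set $C\subseteq2^\omega$ has \emph{$I$-label} $z$ if $\Delta(C)\subseteq I[z]$. We let $\Lab_I(C)$ be the set of $I$-labels of Cantor subsets of $C$.
\end{definition}

If $z\ne z'$, then $I[z]\cap I[z']$ is finite. So a Cantor set has at most one $I$-label, and if $C$ has $I$-label $z$, then $\Lab_I(C)=\{z\}$.

\begin{lemma}\label{lem:dominating}
There is a family $\mathcal D$ of $\dd$ interval partitions with the following property. For each countable crowded $Q\subseteq2^\omega$ there is $I\in\mathcal D$ such that, for every $z\in2^\omega$, some crowded $Q_z\subseteq Q$ satisfies $\Delta(Q_z)\subseteq I[z]$.
\end{lemma}

\begin{proof}
By \cite[Thm.~2.10]{Bla10}, there is a family $\mathcal D$ of $\dd$ interval partitions such that for each interval partition $J$ there is $I\in\mathcal D$ all but finitely many of whose intervals contain an interval of $J$.

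Let $Q=\{q_i\mid i\in\omega\}$. Each set $T_i=\{\Delta(q_i,r)\mid r\in Q\setminus\{q_i\}\}$ is infinite. Choose $J$ so that $J_n$ meets $T_0,\dots,T_n$, and take $I\in\mathcal D$ as above. Each $T_i$ meets all but finitely many $I_n$, so $T_i\cap I[z]$ is infinite for every $z$.

Suppose $E\subseteq Q$ is finite, $\Delta(E)\subseteq I[z]$, and $q\in E$. There are points $r\in Q$ arbitrarily close to $q$ such that $\Delta(q,r)$ lies in $I[z]$ and exceeds all members of $\Delta(E)$. For such $r$ we have $\Delta(E\cup\{r\})=\Delta(E)\cup\{\Delta(q,r)\}$. Start with one point and repeat this step, returning infinitely often to each point chosen. The union of the resulting finite sets is the required $Q_z$.
\end{proof}

\begin{lemma}\label{lem:minimal}
There are a Cantor set $Y\subseteq2^\omega$, a cardinal $\kappa\le\dd$, and interval partitions $(I^\xi)_{\xi<\kappa}$ such that, writing $\Lab_\xi$ for $\Lab_{I^\xi}$, we have:
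\begin{enumerate}
\item for each Cantor set $C\subseteq Y$, some $\Lab_\xi(C)$ is uncountable;
\item for each $\xi<\kappa$, every Cantor set in $2^\omega$ has a Cantor subset $B$ such that $\Lab_\eta(B)$ is countable for all $\eta<\xi$;
\item if $\kappa=\dd$, then $\{I^\xi\mid\xi<\kappa\}=\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying Lemma~\ref{lem:dominating} to a countable dense subset of $C$ shows that (1) holds for $Y=2^\omega$ and the family $\mathcal D$. Let $\kappa$ be the least cardinal for which some $Y$ and some $\kappa$ interval partitions satisfy (1). Choose such witnesses, taking $2^\omega$ and $\mathcal D$ if $\kappa=\dd$. A Cantor set violating (2) would satisfy (1) with $|\xi|<\kappa$ partitions, contrary to minimality.
\end{proof}

We fix these data for the rest of the section.

\begin{definition}
A family $\BB$ of pairwise disjoint Cantor subsets of $Y$ is \emph{labeled} if each block $B$ is given a \emph{rank} $\rk B<\kappa$ such that
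\begin{itemize}
\item[(L1)] $B$ has an $I^{\rk B}$-label, denoted $z(B)$;
\item[(L2)] $\Lab_\eta(B)$ is countable for all $\eta\le\rk B$;
\item[(L3)] distinct blocks of the same rank have distinct labels.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:step}
Let $\BB$ be a labeled family with $|\BB|<\cc$, and let $G\subseteq Y$ be a large $G_\delta$ set. Then $\BB$ extends to a labeled family with one more block, which is a nowhere dense subset of a Cantor set contained in $G$.
\end{lemma}

\begin{proof}
Call a block \emph{relevant} if its intersection with $G$ is uncountable, and let $\mathcal R_\xi$ be the set of relevant blocks of rank less than $\xi$. Let $Z_\xi$ be the set of $I^\xi$-labels of Cantor subsets of $G\setminus\bigcup\mathcal R_\xi$. We first find $\xi<\kappa$ such that $|\mathcal R_\xi|<\dd$ and $Z_\xi$ is uncountable.

Suppose some rank has uncountably many relevant blocks, and let $\xi$ be the least such rank. Then $|\mathcal R_\xi|\le|\xi|\cdot\aleph_0<\dd$. For each relevant $B$ of rank $\xi$, the set $B\cap G$ contains a Cantor set. This set misses the other blocks and has $I^\xi$-label $z(B)$. By (L3), $Z_\xi$ is uncountable.

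Now suppose each rank has only countably many relevant blocks, so that $|\mathcal R_\xi|<\dd$ for all $\xi<\kappa$. Choose a countable crowded transversal $Q\subseteq G$. If $\kappa<\dd$, then there are fewer than $\dd$ relevant blocks altogether. By Lemma~\ref{lem:avoid}(1), some Cantor set in $G$ misses all of them, and Lemma~\ref{lem:minimal}(1) supplies $\xi$. If $\kappa=\dd$, let $I^\xi$ and the sets $Q_z$ be given by Lemma~\ref{lem:dominating}. For each $z$, Lemma~\ref{lem:avoid}(1) yields a Cantor set in $G\cap\overline{Q_z}$ that misses $\bigcup\mathcal R_\xi$. It has $I^\xi$-label $z$, so $Z_\xi=2^\omega$.

We next show that $|Z_\xi|=\cc$. The Cantor subsets of $G$ are its nonempty perfect compact subsets, and they form a Polish space in the Vietoris topology \cite[Sec.~4.F]{Kec95}. The conditions $m\in\Delta(C)$ and $m\in I^\xi[z]$ are clopen in $C$ and $z$, respectively. Therefore,
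\[
M=\{(C,z)\mid C\subseteq G\mbox{ is a Cantor set with $I^\xi$-label }z\}
\]
is Polish. For each $B\in\mathcal R_\xi$, the set $\{(C,z)\in M\mid C\cap B\ne\varnothing\}$ is closed. Lemma~\ref{lem:avoid}(2), applied to these sets and the second projection, gives $|Z_\xi|=\cc$.

By (L2), the union of the sets $\Lab_\xi(B)$ with $\rk B\ge\xi$ has size less than $\cc$. Choose $z\in Z_\xi$ outside it, and a Cantor set $C\subseteq G\setminus\bigcup\mathcal R_\xi$ with $I^\xi$-label $z$. Then $C\cap B$ is countable for every block $B$. This is clear if $B$ is not relevant or $B\in\mathcal R_\xi$. Otherwise $\rk B\ge\xi$, and a Cantor set in $C\cap B$ would put $z$ in $\Lab_\xi(B)$.

Consequently, $|C\cap\bigcup\BB|<\cc$. Being homeomorphic to $2^\omega\times2^\omega$, the set $C$ is a disjoint union of $\cc$ nowhere dense Cantor subsets. One of them misses $\bigcup\BB$. Shrink it by Lemma~\ref{lem:minimal}(2), and add the result to $\BB$ with rank $\xi$. Its label is $z$, so (L1) and (L2) hold, and (L3) holds by the choice of $z$.
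\end{proof}

\begin{theorem}\label{thm:blocks}
Every Polish space $X$ has a family $\BB$ of pairwise disjoint nowhere dense Cantor sets, and a coloring $\BB\to\omega$, such that each large $G_\delta$ subset of $X$ contains blocks of all colors.
\end{theorem}

\begin{proof}
There is a continuous bijection from a closed subset of $\omega^\omega$ onto $X$ \cite[Thm.~7.9]{Kec95}. Since $\omega^\omega$ embeds into $Y$ as a $G_\delta$ set, we obtain a $G_\delta$ set $Z\subseteq Y$ and a continuous bijection $\varphi:Z\to X$.

List as $(G_\alpha,n_\alpha)_{\alpha<\cc}$ all pairs of a $G_\delta$ subset of $Z$ and a natural number. Build an increasing chain of labeled families, starting from the empty one and taking unions at limits. At stage $\alpha$, if $G_\alpha$ is large for the current family, add a block by Lemma~\ref{lem:step} and give it color $n_\alpha$. A $G_\delta$ subset of $Z$ that is large for the final family was large at every stage, so it contains blocks of all colors.

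Now transport the blocks along $\varphi$. Their images are pairwise disjoint Cantor sets, each nowhere dense in a larger Cantor set and hence in $X$. The preimage of a large $G_\delta$ set is a large $G_\delta$ set, and the result follows.
\end{proof}

\section{Completeness for the real line}\label{sec:main}

We can now construct the reductions required by Proposition~\ref{prop:gluing}.

\begin{proposition}\label{prop:reduction}
Let $X$ be a crowded Polish space and $P$ a finite poset with root $r$. There is a reduction $f$ of $X$ to $P$ with $f(X)=r$.
\end{proposition}

\begin{proof}
We use induction on $|P|$. If $P=\{r\}$, send all pieces to $r$. Otherwise, fix a maximal point $m$ of $P$ and take $\BB$ from Theorem~\ref{thm:blocks}. Composing the coloring with a surjection, we may assume that the colors are the points of $P\setminus\{r\}$. For each block $B$ of color $p$, the inductive hypothesis gives a reduction $f_B$ of $B$ to $\up p$ with $f_B(B)=p$.

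Call a piece \emph{spread} if it is crowded and none of its portions is contained in a block. Define $f$ by the three mutually exclusive clauses
\[
f(K)=\begin{cases}
f_B(K)&\mbox{if $K$ is in the domain of $f_B$,}\\
m&\mbox{if $K$ is a singleton disjoint from $\bigcup\BB$,}\\
r&\mbox{if $K$ is spread.}
\end{cases}
\]
Since the blocks are nowhere dense, $X$ is spread, and so $f(X)=r$.

Portions of spread pieces are spread, so (R1) holds. A piece that is not spread has a portion inside a block or an isolated point outside all blocks, and (R2) follows. Inside a block $B$, the map $f$ coincides with $f_B$. So (R3) and (R4) hold for pieces $K$ of the first kind, and they are trivial for the second kind. If $K$ is spread, then (R3) holds because $r$ is the root. Moreover, $K$ is a $G_\delta$ set in which all points and all traces of blocks are nowhere dense. By the Baire Category Theorem, $K$ is large. It therefore contains, for each $p\ne r$, a block $B$ with $f(B)=p$. This proves (R4), and shows that $f$ is onto.
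\end{proof}

The interior maps come from the classical theorem, in the following form \cite{MT44,BBLM18}: if $X$ is a crowded metrizable space and $W$ is a finite preordered set with an element below all others, then there is an interior surjection $X\to W$.

\begin{theorem}\label{thm:embedding}
\begin{enumerate}
\item[]
\item If $X$ is a crowded Polish space and $\XX$ is a rooted stratified poset, then $\XX^*$ embeds into $N(\Op X)$.
\item Every nontrivial finite Isbell algebra embeds into $N(\Op2^\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\XX=(V,(P_v)_{v\in V})$. Preorder $V\times\{0,1\}$ by the first coordinate, and take an interior surjection from $X$ onto it. Composing with the projection gives an interior surjection $g:X\to V$. The preimages of $(v,0)$ and $(v,1)$ are disjoint dense subsets of $g^{-1}(v)$, so each fiber of $g$ is crowded. The fibers are locally closed, hence Polish. Now apply Propositions~\ref{prop:reduction} and~\ref{prop:gluing}.

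(2) By Corollary~\ref{cor:fmp}(2), it suffices to embed an arbitrary $\XX^*$. Partition $2^\omega$ into nonempty clopen sets indexed by $V$, and map the set with index $v$ onto $\up v$ as in (1). The union of these maps is an interior surjection onto $V$ with crowded fibers, and we conclude as before.
\end{proof}

This brings us to the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a crowded Polish space, for instance $\mathbb R$. For an equation or quasi-equation $\varepsilon$ in the language $\wedge,\vee,\to,0,1,\Box$, the following are equivalent:
\begin{enumerate}
\item $\varepsilon$ holds in all Isbell algebras;
\item $\varepsilon$ holds in $N(L)$ for every frame $L$;
\item $\varepsilon$ holds in $N(\Op X)$;
\item $\varepsilon$ holds in $\XX^*$ for every rooted stratified poset $\XX$.
\end{enumerate}
The set of equations with these properties is PSPACE-complete.
\end{theorem}

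\begin{proof}
The implication (1)$\Rightarrow$(2) is Proposition~\ref{prop:sound}, (2)$\Rightarrow$(3) is trivial, (3)$\Rightarrow$(4) follows from Theorem~\ref{thm:embedding}(1), and (4)$\Rightarrow$(1) is Corollary~\ref{cor:fmp}(1). The last statement is Theorem~\ref{thm:pspace}.
\end{proof}

For the Cantor space the conclusion extends to all universal sentences.

\begin{theorem}\label{thm:universal}
The nontrivial Isbell algebras, the assemblies of nontrivial frames, and the single algebra $N(\Op2^\omega)$ have the same universal theory, and this theory is decidable.
\end{theorem}

\begin{proof}
The theories coincide by Proposition~\ref{prop:sound}, Corollary~\ref{cor:fmp}(2), and Theorem~\ref{thm:embedding}(2). Since there are finitely many axioms, the valid sentences are recursively enumerable. So are the invalid ones, as they have finite countermodels.
\end{proof}

Consider the two-sorted language with variables for elements of a frame and for nuclei, the Heyting operations on both sorts, application $(j,u)\mapsto j(u)$, and the maps $u\mapsto c_u$ and $u\mapsto o_u$.

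\begin{corollary}
An equation in this language holds in all frames iff it holds in $\Op\mathbb R$, and this can be decided in polynomial space. In particular, the Heyting algebra $N(\Op\mathbb R)$ generates the variety of all Heyting algebras, and Lax Logic is complete for the nuclei on $\Op\mathbb R$.
\end{corollary}

\begin{proof}
Represent $u\in L$ by $c_u$, and each variable for an element by a term $\Box x$. By Lemma~\ref{lem:definable} and $o_u=\neg c_u$, each two-sorted equation translates, with linear increase in size, into an equivalent equation of $(N(L),\Box)$. So Theorem~\ref{thm:main} applies. For the last sentence, note that $\Up(P)$ embeds into $N(\Op\mathbb R)$ for each finite rooted $P$, and that Lax Logic is complete for nuclei on finite frames \cite{Gol81,FM97}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:sound} is constructive, so it applies to the subobject classifier of any topos. Thus, the Lawvere--Tierney topologies on a topos form an Isbell algebra. For the topos of sheaves on $\mathbb R$ this algebra is $N(\Op\mathbb R)$. Hence (I1)--(I3) also axiomatize, over Heyting algebras, the equations valid for Lawvere--Tierney topologies in all toposes.
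\end{remark}

\section{Examples}\label{sec:examples}

We end with two natural classes of frames that satisfy more equations than the real line.

\begin{example}
For a nonempty finite poset $V$, the nuclei on $\Up(V)$ correspond to the subsets of $V$ \cite[Sec.~3]{BBCGGJ}, and $N(\Up(V))$ is the algebra of the stratified poset over $V$ whose strata are singletons. If the algebra $A$ in Theorem~\ref{thm:fmp} is Boolean, then each $A/F^+$ has two elements, so the strata constructed there are singletons. Therefore, the assemblies of finite frames generate exactly the variety of Boolean Isbell algebras. Its modal logic is that of finite posets, the Grzegorczyk logic $\sf Grz$.
\end{example}

The classical McKinsey--Tarski Theorem does not distinguish $\mathbb Q$ from $\mathbb R$. Their assemblies, however, are distinguished even by an equation without $\Box$. The Kreisel--Putnam axiom below is not intuitionistically valid \cite{KP57}, so it fails in $N(\Op\mathbb R)$.

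\begin{theorem}
If $X$ is a countable metrizable space, then $N(\Op X)$ satisfies
\[
\neg j\to(k\vee l)\ \le\ (\neg j\to k)\vee(\neg j\to l).
\]
Consequently, Theorem~\ref{thm:main} fails for $X=\mathbb Q$.
\end{theorem}

\begin{proof}
Let $A=\{x\in X\mid\{x\}\notin\CC_j\}$. For a nucleus $i$, we have $i\wedge j=0$ iff $\CC_{i\wedge j}$ contains all singletons, iff $\CC_i$ contains the singletons of $A$. Hence $\CC_{\neg j}$ is the least family with (C1) and (C2) containing these singletons, which is the family of closures of subsets of $A$.

Let $\mathcal T_k$ consist of the closures of unions of members of $\CC_k$ that are disjoint from $A$. Since $X$ has a base of clopen sets, $\mathcal T_k$ satisfies (C1) and (C2). If $i\wedge\neg j\le k$, then each member of $\CC_k$ disjoint from $A$ lies in $\CC_i$, so $\mathcal T_k\subseteq\CC_i$. The converse also holds, because each $F\in\CC_k$ is the union of $\overline{F\cap A}$ and the closure of $\bigcup\{F\cap W\mid W\mbox{ clopen},\ W\cap F\cap A=\varnothing\}$. Thus, $\CC_{\neg j\to k}=\mathcal T_k$, and we must show that $\mathcal T_k\cap\mathcal T_l\subseteq\mathcal T_{k\vee l}$. The family $\mathcal T_k\cap\mathcal T_l$ is closed under intersection with clopen sets. So it suffices to find, inside each of its nonempty members $F$, a nonempty member of $\CC_k\cap\CC_l$ disjoint from $A$.

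Let $(U_n)_{n\in\omega}$ be a clopen base with $U_0=X$, and list $A$ as $a_0,a_1,\dots$. We build increasing sequences of closed sets $E_n\subseteq F\setminus A$ and clopen sets $W_n$ with $E_n\cap W_n=\varnothing$, starting from $E_0=W_0=\varnothing$. If $(F\cap U_n)\setminus W_n$ is nonempty, it contains a nonempty member of $\CC_k$ and a nonempty member of $\CC_l$, both disjoint from $A$; add them to $E_n$ to obtain $E_{n+1}$. Otherwise let $E_{n+1}=E_n$. If $a_n$ exists, obtain $W_{n+1}$ by adding to $W_n$ a clopen neighborhood of $a_n$ disjoint from $E_{n+1}$. Otherwise let $W_{n+1}=W_n$.

The set $F'=F\setminus\bigcup_nW_n$ is closed and disjoint from $A$. It contains every $E_n$, so it is nonempty. If $U_n$ meets $F'$, then $F'\cap U_n$ contains nonempty members of both $\CC_k$ and $\CC_l$. By (C1), $F'\in\CC_k\cap\CC_l$.
\end{proof}

\end{document}
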